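# Spatial Extent of Branching Brownian Motion in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the set of points ever visited by a branching Brownian motion that dies out. Ramola, Majumdar and Schehr computed the law of its span for binary branching on the line. Here the particles diffuse in any dimension $d$ and have a random number $\xi$ of offspring. Our main result is an explicit asymptotic equivalent for the tail of the diameter $S$, valid for every $d$ and every subcritical law with $E[\xi\log\xi]<\infty$. For finite variance it gives $P(S>r)\sim C r^{(d+1)/2}e^{-\kappa r}$, with explicit $C$ and $\kappa$. If $P(\xi>k)$ decays as $k^{-\alpha}$ with $1<\alpha<2$, the rate drops to $\alpha\kappa/2$, and a prefactor $(r^{(d-1)/2}\log r)^{\alpha/2}$ appears for $d\ge2$. For the perimeter of the planar convex hull, the corresponding transition occurs at $\alpha=\pi$. We also find the tail exponent of the area when all moments are finite. On the line we obtain the exact span law for every critical or subcritical offspring distribution, and the critical amplitude for stable branching.

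## I. Introduction

Branching Brownian motion (BBM) describes a population whose members diffuse, reproduce and die independently. It is a standard model for the spread of a mutant allele [2] or of an epidemic in its early stage [3]. When the mean number of offspring is at most one, the population dies out and leaves a bounded set of visited points. The size of this set measures how far the outbreak has spread.

The best understood observable is the maximal displacement from the starting point. On the line its law goes back to Sawyer and Fleischman [2]. Later work covers offspring laws of infinite variance [4], critical and subcritical branching random walks [5–7], and critical walks in $\mathbb R^d$ [8]. These are all exit problems from a fixed domain. In the plane, the mean perimeter and mean area of the convex hull were obtained in Ref. [3].

The span is harder, because it involves two correlated extremes. Ramola, Majumdar and Schehr [1] computed its density $p$ for binary branching on the line (see Ref. [9] for a related computation on the integrated super-Brownian excursion). With unit diffusion constant, branching rate $1$ and death rate $1+\Delta$, they found for large $s$

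$$
p(s)\sim\frac{8\pi\sqrt3}{s^3}\quad(\Delta=0),\qquad p(s)\sim\frac{A^2}{2}\,s\,e^{-\sqrt\Delta\,s}\quad(\Delta>0),\tag{1}
$$

where $A=12\Delta\big[\sqrt{3\Delta/2}+\sqrt{1+3\Delta/2}\big]^{-2}$. They proposed the extension to larger families as a further problem. Their method rests on the exit problem from an interval. It does not carry over to $d\ge2$, where a set of diameter $r$ need not fit in a ball of diameter $r$.

In this paper we extend both tails in Eq. (1) to general offspring laws, and the subcritical tail to every dimension. For the latter we borrow the truncation and Poisson approximation with which Jammalamadaka and Janson [10] found the limit law for the diameter of an isotropic sample (see also Ref. [11]). Two further steps are needed here. The sample consists of random sets, and the estimate must hold far in the tail, uniformly in the sample size. The shortest connecting networks that we use for the area are familiar from subcritical percolation [12].

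Section II states the results, and Section III sets up the backward equation. Section IV treats the line. Section V proves the main theorem, Section VI treats the convex hull, and Section VII concludes. Two computations are given in the appendices.

## II. The model and a summary of the results

**The model and the observables.** One particle starts at the origin of $\mathbb R^d$. Each particle diffuses with generator $\nabla^2$, and at rate $\beta$ it is replaced by $\xi$ independent offspring. We assume $m=E\xi\le1$ and $P(\xi\ge2)>0$. The set $\mathcal C$ of all points ever visited, called the *cluster*, is then almost surely compact. We write

$$
S=\max_{x,y\in\mathcal C}|x-y|,\qquad M=\max_{x\in\mathcal C}|x|,\qquad h(a)=\max_{x\in\mathcal C}a\cdot x .
$$

For $d=1$ the diameter $S$ is the stationary span of Ref. [1]. Define

$$
\psi(v)=\beta\big[E(1-v)^\xi-1+v\big],\qquad \Phi(v)=2\int_0^v\psi,\qquad \kappa=\sqrt{\beta(1-m)} .\tag{2}
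$$

The model of Ref. [1] has $\psi(v)=\Delta v+v^2$. For a unit vector $e$, the marginal tail $u(x)=P(h(e)>x)$ is given by [2,4]

$$
x=\int_{u(x)}^1\frac{dv}{\sqrt{\Phi(v)}} .\tag{3}
$$

**The span on the line and the critical case.** For $0<\rho<1$ and $j=0,1$ put

$$
J_j(\rho)=2\int_\rho^1\frac{v^j\,dv}{\sqrt{\Phi(v)-\Phi(\rho)}} .\tag{4}
$$

**Theorem 1.** *Let $d=1$ and $m\le1$. Then $J_0$ is a decreasing bijection from $(0,1)$ to $(0,\infty)$, and*

$$
P\big(S>J_0(\rho)\big)=J_1'(\rho)/J_0'(\rho).\tag{5}
$$

*As $s\to0$, the density satisfies $p(s)\sim\frac12\beta P(\xi=0)\,s$. If $m=1$ and $\psi$ is regularly varying at $0$ with index $\alpha\in(1,2]$, then as $s\to\infty$*

$$
P(S>s)\sim C_\alpha u(s),\qquad p(s)\sim\frac{2C_\alpha}{\alpha-1}\,\frac{u(s)}{s},\tag{6}
$$

*where, with $\nu=1/(\alpha+1)$ and $B$ the Beta function,*

$$
C_\alpha=\frac{2B(\frac12,\frac32-2\nu)}{B(\frac12,\frac12-\nu)}\Big[(1-2\nu)B(\tfrac12,\tfrac12-\nu)\Big]^{2/(\alpha-1)} .\tag{7}
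$$

A finite variance gives $\alpha=2$ and $C_2=2\pi/\sqrt3$, so that $p(s)\sim16\pi\sqrt3/(\beta\operatorname{Var}(\xi)\,s^3)$. This contains the first part of Eq. (1).

**Subcritical case in any dimension.** Let $K_1$ be the modified Bessel function, with $zK_1(z)=1$ at $z=0$. Put

$$
c=\exp\int_0^1\Big(\frac{\kappa}{\sqrt{\Phi(v)}}-\frac1v\Big)dv,\qquad
\gamma(x)=\frac{\sqrt\pi}{\Gamma(d/2)}\Big(\frac x2\Big)^{(d-1)/2}.\tag{8}
$$

**Theorem 2 (main result).** *Let $d\ge1$, $m<1$ and $E[\xi\log\xi]<\infty$. Then $c>0$, and as $r\to\infty$*

$$
P(S>r)\sim\frac1{1-m}\,E\Big[1-\big(zK_1(z)\big)^{\gamma(\kappa r)}\Big],\qquad z=2c\sqrt{\xi(\xi-1)}\;e^{-\kappa r/2}.\tag{9}
$$

*In particular, if $E\xi^2<\infty$,*

$$
P(S>r)\sim\frac{c^2E[\xi(\xi-1)]}{1-m}\;\kappa r\,\gamma(\kappa r)\,e^{-\kappa r}.\tag{10}
$$

*If $P(\xi>k)$ is regularly varying with index $-\alpha$, where $1<\alpha<2$, then*

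$$
P(S>r)\sim\frac1{1-m}\times
\begin{cases}
\Gamma(1-\frac\alpha2)^2\,P\big(\xi>e^{\kappa r/2}/c\big), & d=1,\\[6pt]
\Gamma(1-\frac\alpha2)\,P\bigg(\xi>\dfrac{e^{\kappa r/2}}{c\sqrt{\frac{d-1}2\,\gamma(\kappa r)\log r}}\bigg), & d\ge2 .
\end{cases}\tag{11}
$$

Equation (9) requires no regularity of the offspring tail. In it, $1/(1-m)$ is the mean total number of particles, and $zK_1(z)$ is Gumbel's law for the range of a sample [13]. The exponent $\gamma$ acts as a number of independent directions.

For the model of Ref. [1], $c=A/2$ and $E[\xi(\xi-1)]/(1-m)=2/\Delta$. At $d=1$, where $\gamma=1$, Eq. (10) is therefore the integrated form of the second part of Eq. (1).

**The convex hull.** Let $\sigma$ be the uniform probability on the unit sphere. The mean width $\bar w=2\int h\,d\sigma$ is a second extension of the span. In the plane, $\pi\bar w$ is the perimeter of the convex hull. Put $\alpha_d=2\sqrt\pi\,\Gamma(\frac{d+1}2)/\Gamma(\frac d2)$, so that $\alpha_1=2$, $\alpha_2=\pi$ and $\alpha_3=4$.

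**Theorem 3.** *Let $m<1$ and $\log P(\xi>k)/\log k\to-\alpha$, with $\alpha\in(1,\infty]$. Then as $r\to\infty$*

$$
\log P(\bar w>r)\sim-\tfrac12\min(\alpha,\alpha_d)\,\kappa r .\tag{12}
$$

*If $d=2$ and $\alpha=\infty$ (all moments finite), the area $\mathcal A$ of the convex hull satisfies*

$$
\log P(\mathcal A>r^2)\sim-\sqrt{2\pi}\,\kappa r .\tag{13}
$$

Thus for $2<\alpha<\pi$, large families change the decay rate of the planar perimeter, although they do not change that of the diameter.

**Signatures of the correlation between the extremes.** On the line, independent extremes would give the constant $2$ in place of $C_\alpha$. In the subcritical case they would give the tail $c^2\kappa re^{-\kappa r}$. By Eq. (10), correlations multiply this tail by $E[\xi(\xi-1)]/(1-m)$. In the regime of Eq. (11) they change the exponential rate itself.

## III. Backward equation and the maximal displacement

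Let $R(x)$ be the probability that the process started at $x$ leaves a given closed ball or interval. Conditioning on the first branching event gives the standard stationary backward equation [2]

$$
\nabla^2R=\psi(R)\ \text{ inside},\qquad R=1\ \text{ on the boundary}.\tag{14}
$$

The function $\psi$ is convex and strictly increasing on $[0,1]$, with $\psi(0)=0$ and $\psi'(0)=\kappa^2$. By the maximum principle, the solution is unique and lies below every supersolution.

In the subcritical case we rescale space and time so that $\kappa=1$. We write $n=(d-1)/2$ and $\gamma(x)=gx^n$. The letter $C$ denotes constants that may change from line to line.

Let $\Theta$ be a uniform unit vector. For $d\ge2$, its first coordinate has density $\Gamma(d/2)(1-x^2)^{n-1}/(\sqrt\pi\,\Gamma(n))$. Hence $E(\Theta_1)_+=1/\alpha_d$, and

$$
P(1-\Theta_1<v)\underset{v\downarrow0}{\sim}\frac{v^n}{2g\,\Gamma(n+1)},\qquad
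\phi(x):=Ee^{x\Theta_1}\underset{x\to\infty}{\sim}\frac{e^x}{2\gamma(x)} .\tag{15}
$$

These relations also hold for $d=1$. The next lemma is proved in Appendix B.

**Lemma 1.** *Under the assumptions of Theorem 2, with $\kappa=1$:*

*(a) $e^xu(x)$ decreases from $1$ to $c$, and $c>0$.*

*(b) For $|x|\le r$, the set $x+\mathcal C$ leaves the ball of radius $r$ about the origin with probability at most $\phi(|x|)/\phi(r)$.*

*(c) $F(r):=P(M>r)\sim2c\,\gamma(r)e^{-r}$ as $r\to\infty$.*

We may always increase $\beta$ by adding events with $\xi=1$, keeping $\beta P(\xi=k)$ fixed for $k\ne1$. This changes neither the process nor the statements of Section II. Let $W$ be the diameter of the path of one particle during its lifetime. The maximum of each coordinate along this path is exponential with parameter $\sqrt\beta$. We may therefore assume, for any prescribed $\theta$, that

$$
Ee^{\theta W}<\infty .\tag{16}
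$$

## IV. Stationary distribution of the span on the line

We prove Theorem 1. As for a single Brownian motion [14], we reduce the span to an exit problem. Let $R_s$ solve Eq. (14) on $[0,s]$. The starting points $x$ for which $x+\mathcal C\subset[0,s]$ form an interval of length $(s-S)_+$. Hence

$$
\int_0^sR_s(x)\,dx=s-E(s-S)_+=\int_0^sP(S>x)\,dx .\tag{17}
$$

The function $R_s$ is convex and symmetric, with a minimum $\rho\in(0,1)$ at $s/2$. It satisfies $(R_s')^2=\Phi(R_s)-\Phi(\rho)$. Taking $v=R_s(x)$ as the variable of integration gives $s=J_0(\rho)$ and $\int_0^sR_s=J_1(\rho)$.

The substitution $v=\rho+w$ shows that $J_0$ and $J_1$ are smooth. It also shows that $J_0'<0$, because $\psi$ increases. Every $s>0$ is attained, so $J_0$ is a bijection. Differentiating Eq. (17) in $\rho$ proves Eq. (5).

For small spans we substitute $v=\rho+(1-\rho)w$. Near $\rho=1$, both $J_0$ and $J_1$ are then analytic in $\sqrt{1-\rho}$, with

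$$
J_0\sim\sqrt{8(1-\rho)/\psi(1)},\qquad J_0-J_1\sim\tfrac23(1-\rho)J_0 .
$$

Thus $E(s-S)_+=J_0-J_1$ is a convergent power series in $s$ with leading term $\psi(1)s^3/12$. Its second derivative is $p(s)$, and $\psi(1)=\beta P(\xi=0)$. This gives the behavior as $s\to0$. The critical tail (6) is derived in Appendix A.

## V. Tail of the diameter in the subcritical case

We prove Theorem 2. We first estimate the probability that two of $k$ independent clusters contain points more than $r$ apart. We then sum over the genealogy.

### A. One cluster

Let $Z$ be a point of $\mathcal C$ with $|Z|=M$. Ties are broken lexicographically in an independent, uniformly rotated frame. The pair $(\mathcal C,Z)$ is then isotropic, so $Z=M\Theta$ with $\Theta$ uniform and independent of $M$.

**Lemma 2.** *Let $e$ be a unit vector. As $x,s\to\infty$ in any manner,*

$$
P(|Z+se|>x+s)\sim c\,e^{-x}(1+x/s)^n,\qquad P(Z\cdot e>x)\sim c\,e^{-x}.\tag{18}
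$$

*The first relation still holds if the event is intersected with $\{M\le x+\ell\}$, where $\ell\to\infty$.*

*Proof.* Take $e$ along the first axis, and write $M=x+Y$ and $b=xs/(x+s)$. Note that $b\to\infty$. Since $|Z+se|^2=(M+s)^2-2Ms(1-\Theta_1)$, the first event is

$$
Y>0,\qquad b(1-\Theta_1)<Y':=Y\,\frac{1+Y/(2x+2s)}{1+Y/x} .
$$

The second event is the case $s=\infty$, $b=x$.

Condition on $Y>0$. By Lemma 1(c), $Y$ converges in law to a unit exponential variable $\mathcal E$, and its tail is at most $C(1+y)^ne^{-y}$. The same holds for $Y'$, since $Y'\le Y$ and $Y'/Y\to1$ in probability.

By Eq. (15), $2\gamma(b)P(b(1-\Theta_1)<y)$ is at most $Cy^n$ and tends to $y^n/\Gamma(n+1)$, locally uniformly in $y>0$. As $E\mathcal E^n=\Gamma(n+1)$, the probability of the event is asymptotic to $F(x)/(2\gamma(b))$. This is Eq. (18). By the same bounds, the contribution of $Y>\ell$ is negligible. ∎

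### B. Two clusters

Let $(\mathcal C_i,Z_i,M_i,h_i)$ be independent copies, all started at the origin. Put

$$
D_{ij}=\max_{x\in\mathcal C_i,\;y\in\mathcal C_j}|x-y|,\qquad D'_{ij}=|Z_i-Z_j|\le D_{ij},\qquad T_{ij}=\{M_i\le t,\ M_j\le t\}.
$$

**Lemma 3.** *If $r-t\to\infty$ and $2t-r\to\infty$, then*

$$
P(D_{12}>r,\,T_{12})\sim P(D'_{12}>r,\,T_{12})\sim2c^2\gamma(r)(2t-r)e^{-r}.\tag{19}
$$

*Proof.* We begin with $D'_{12}$. Condition on $M_2=s$, which must lie in $(r-t,t]$. If we drop the constraint $M_1\le t$, Lemma 2 gives the conditional probability $(1+o(1))\,ce^{s-r}(r/s)^n$, uniformly in $s$. Integration by parts and Lemma 1(c) give

$$
\int_{(x,x']}e^ss^{-n}P(M\in ds)\sim2cg\,(x'-x)\qquad(x\to\infty,\ x'-x\to\infty).
$$

This proves the upper bound for $D'_{12}$. For the lower bound, take $\ell=\sqrt{2t-r}$ and keep only $s>r-t+\ell$ and $M_1\le r-s+\ell$. Then $M_1\le t$, and the last assertion of Lemma 2 gives the same equivalent.

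To pass to $D_{12}$, fix $\varepsilon>0$ and put $r'=r-\varepsilon$. For a unit vector $\theta$, define the event

$$
\Omega_\theta=T_{12}\cap\{(Z_1-Z_2)\cdot\theta\le r'<h_1(\theta)+h_2(-\theta)\}.
$$

Suppose that $T_{12}$ holds, $D'_{12}\le r'$ and $D_{12}>r$. Let $e_0$ be the direction of a difference $x-y$ that realizes $D_{12}$. Then $\Omega_\theta$ holds on the whole cap $\theta\cdot e_0\ge r'/r$. By Eq. (15), Fubini's theorem and isotropy,

$$
P(D'_{12}\le r',\,D_{12}>r,\,T_{12})\le C_\varepsilon\, r^nP(\Omega_e).\tag{20}
$$

Put $H_1=h_1(e)$, $H_2=h_2(-e)$, $U_1=Z_1\cdot e$ and $U_2=-Z_2\cdot e$. We have $U_i\le H_i$, and by Lemmas 1 and 2 both variables have tails asymptotic to $ce^{-x}$. Hence

$$
P(U_i\le x<H_i)=o(e^{-x}).\tag{21}
$$

On $\Omega_e$, one of the following holds:

- $U_1\le r'-H_2<H_1$, with $H_2\in(r'-t,t]$;
- $U_2\le r'-U_1<H_2$, with $U_1\in(r'-t,t]$.

Condition on $X=H_2$ in the first case and on $X=U_1$ in the second. Since $r'-X\ge r'-t\to\infty$, Eq. (21) bounds each probability by $o(e^{-r})\,E[e^X;\,r'-t<X\le t]$. The last expectation is at most $1+2t-r'$, because $P(X>x)\le e^{-x}$.

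The left side of Eq. (20) is therefore negligible compared with the right side of Eq. (19). The event $\{D'_{12}>r'\}\cap T_{12}$ contributes $e^\varepsilon+o(1)$ times that right side. Letting $\varepsilon\to0$ completes the proof. ∎

### C. Any number of clusters

Put $\pi_k(r)=P(\max_{i<j\le k}D_{ij}>r)$, with $\pi_0=\pi_1=0$. For independent unit exponential variables $\mathcal E_1,\mathcal E_2$, let

$$
G(y)=P(\mathcal E_1\mathcal E_2>y)=\int_0^\infty e^{-w-y/w}\,dw=2\sqrt y\,K_1(2\sqrt y).
$$

Then $1-G(y)\sim y\log(1/y)$ as $y\to0$.

**Lemma 4.** *As $r\to\infty$, uniformly in $k\ge2$,*

$$
\pi_k(r)\sim\Pi_k(r):=1-G(y)^{\gamma(r)},\qquad y=c^2k(k-1)e^{-r}.\tag{22}
$$

*Proof.* It suffices to consider sequences $(r,k)$ along which $L=r-2\log k$ has a limit in $[-\infty,\infty]$.

*Case 1: $L\to\infty$.* Take $t=r-\log k-\frac12\log L$. Then $r-t\to\infty$ and $2t-r\sim L$. Let $N$ count the pairs $i<j\le k$ for which $T_{ij}$ holds and $D_{ij}>r$. Define $N'\le N$ in the same way from $D'_{ij}$. By Lemma 3,

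$$
\lambda:=EN'\sim EN\sim\gamma(r)\,yL\sim-\gamma(r)\log G(y).
$$

In particular $1-e^{-\lambda}\sim\Pi_k(r)$. Also $kF(t)\le C\gamma(r)y\sqrt L=o(\lambda)$. Therefore

$$
0\le\pi_k(r)-P(N'>0)\le kF(t)+E(N-N')=o(\lambda).\tag{23}
$$

We now use the Chen–Stein bound [15, Theorem 1]. Consider a sum $N'$ of indicators $I_a$, each independent of the family of indicators outside a neighborhood $\mathcal N_a\ni a$. The bound states that

$$
|P(N'=0)-e^{-\lambda}|\le\frac{1-e^{-\lambda}}{\lambda}\sum_a\Big(\sum_{b\in\mathcal N_a}EI_a\,EI_b+\sum_{b\in\mathcal N_a\setminus\{a\}}E[I_aI_b]\Big).
$$

Here $\mathcal N_a$ consists of the fewer than $2k$ pairs that share an index with $a$. By Lemma 1(b), and since $t\ge r/2$,

$$
P(D'_{ij}>r,\,T_{ij}\mid Z_i)\le\eta:=\frac{\phi(t)}{\phi(r)}\le Ce^{t-r}=\frac{C}{k\sqrt L}.
$$

The sum over $a$ is thus at most $4k\eta\lambda=o(\lambda)$, so $P(N'>0)\sim1-e^{-\lambda}$. Along subsequences where $\lambda$ is bounded, Eq. (23) now gives Eq. (22). Along those where $\lambda\to\infty$, both sides of Eq. (22) tend to $1$.

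*Case 2: $L$ is bounded above and $d\ge2$.* Here $\Pi_k\to1$, because $y$ is bounded away from zero and $\gamma(r)\to\infty$. Case 1 applies to $k'=\lfloor e^{r/2}/\log r\rfloor\le k$ and gives $\pi_k\ge\pi_{k'}\to1$.

*Case 3: $L$ is bounded above and $d=1$.* Now $k\to\infty$. By Lemma 1,

$$
P\big(h(1)>x,\ h(-1)>x\big)=2u(x)-F(x)=o(e^{-x}).
$$

Hence the two variables $ck\exp(-\max_{i\le k}h_i(\pm1))$ converge jointly to $(\mathcal E_1,\mathcal E_2)$. For the same reason, the two maxima come from different clusters with probability tending to one. Thus $\pi_k=1-G(y)+o(1)$, which suffices because $y$ is bounded away from zero. ∎

### D. Summation over the genealogy

Let $\bar\pi(r)=E\pi_\xi(r)$. This is the probability that the clusters of two different children of the first particle contain points more than $r$ apart. By Lemma 4, $\bar\pi(r)\sim E\,\Pi_\xi(r)$. Moreover $\bar\pi(r)\ge P(\xi\ge2)\pi_2(r)$, which is of order $rF(r)$. Hence $F=o(\bar\pi)$.

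Suppose that $S>r$, and choose two visited points more than $r$ apart. Either they lie in the clusters of different children, or they lie in the cluster of the same child, or one of them lies on the path of the first particle. In the last case $W>r$ or $W+M_i>r$ for some child $i$, where $M_i$ is measured from the child's birthplace. Therefore

$$
P(S>r)\le\bar\pi(r)+mP(S>r)+P(W>r)+mEF(r-W).\tag{24}
$$

For $r\ge1$ we have $F(x)\le C\gamma(r)e^{-x}$ for all real $x\le r$. By Eq. (16), the last two terms are $O(F(r))$.

For the lower bound, fix $\ell$ and take $r>2\ell$. Consider the event that child $i$ has a cluster of diameter greater than $r$ with $M_i\le r-\ell$, while $M_j\le\ell$ for all other children. These events are disjoint for different $i$. They are also disjoint from the event defining $\bar\pi$. Thus

$$
P(S>r)\ge\bar\pi(r)+m_\ell\big[P(S>r)-F(r-\ell)\big],\qquad m_\ell=E\big[\xi(1-F(\ell))^{\xi-1}\big].\tag{25}
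$$

Here $F(r-\ell)=o(\bar\pi(r))$ for fixed $\ell$, and $m_\ell\uparrow m$ as $\ell\to\infty$. Equations (24) and (25) give $P(S>r)\sim\bar\pi(r)/(1-m)$, which proves Eq. (9).

### E. Finite and infinite variance

For large $r$ we have $\Pi_k\le\gamma(r)(1-G(y))\le C\gamma(r)\,y\log(2+1/y)$. So $\Pi_k(r)/(r\gamma(r)e^{-r})$ is at most $Ck^2$, and for fixed $k$ it tends to $c^2k(k-1)$. Dominated convergence gives Eq. (10).

For Eq. (11), let $k_r$ be the threshold for $\xi$ that appears there, and put $k=xk_r$. Locally uniformly in $x>0$, $\Pi_k(r)$ converges to

$$
\Pi(x)=1-G(x^2)\quad(d=1),\qquad \Pi(x)=1-e^{-x^2}\quad(d\ge2).
$$

For $d\ge2$ this uses $\log(1/y)\sim n\log r$. The bound on $\Pi_k$ above also gives $\Pi_k\le C\min(1,x^q)$ for any fixed $q\in(\alpha,2)$. Regular variation, with Karamata's theorem [16] controlling small $x$, yields

$$
\frac{E\,\Pi_\xi(r)}{P(\xi>k_r)}\longrightarrow\int_0^\infty x^{-\alpha}\,d\Pi(x).
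$$

The integral equals $E(\mathcal E_1\mathcal E_2)^{-\alpha/2}=\Gamma(1-\frac\alpha2)^2$ for $d=1$, and $E\mathcal E_1^{-\alpha/2}=\Gamma(1-\frac\alpha2)$ for $d\ge2$. This completes the proof of Theorem 2.

## VI. Tails of the convex hull

We prove Theorem 3, again with $\kappa=1$. Let $x_v$ be the birthplace of particle $v$, and $W_v$ the diameter of its path. Summing over generations gives

$$
E\sum_ve^{a\cdot x_v}=\sum_{l\ge0}\Big(\frac{m\beta}{\beta-|a|^2}\Big)^l<\infty\qquad(|a|<1).\tag{26}
$$

Averaging over the direction of $a$ shows that $E\sum_ve^{\lambda|x_v|}<\infty$ for $\lambda<1$.

Both upper bounds use the following decomposition. Mark finitely many points of $\mathcal C$, assign each mark to a particle that visits it, and let $v$ be the last common ancestor of these particles. The marks not assigned to $v$ are divided among the clusters of its children, and no child receives all the marks.

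### A. Mean width and perimeter

Let $(a_j)_{j\in J}$ be finitely many nonzero vectors. For $I\subset J$ put $s_I=\sum_{j\in I}|a_j|$ and $Y_I=\exp\sum_{j\in I}h(a_j)$.

**Lemma 5.** *If $s_J<\alpha$ and $|\sum_{j\in I}a_j|<1$ for all $I\subset J$, then $EY_J<\infty$.*

*Proof.* We use induction on $|J|$, the empty case being trivial. For each $j$, mark a point that maximizes $a_j\cdot x$. Summing over the possible ancestors $v$ and using Eq. (26),

$$
EY_J\le C\,Ee^{s_JW}\Big(1+\sum_{I_1,\dots,I_q}E\max_{i_1,\dots,i_q}\prod_{l=1}^qY_{I_l}^{(i_l)}\Big).
$$

The sum runs over families of disjoint, nonempty, proper subsets of $J$. The maximum runs over distinct children, and $Y^{(i)}$ refers to the cluster of child $i$.

Condition on $\xi=k$. We decouple the factors in the standard way, by coloring the children independently and uniformly with $q$ colors. The optimal tuple receives the colors $1,\dots,q$ with probability $q^{-q}$. The expectation of the maximum is therefore at most $q^q\prod_lE\max_{i\le k}Y^{(i)}_{I_l}$.

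Choose $\varepsilon>0$ with $(1+\varepsilon)s_J<\alpha$. For a nonempty proper subset $I$, put $b=(1+\varepsilon)s_I$. We claim that $E\max_{i\le k}Y_I^{(i)}\le Ck^b$. If $b\ge1$, use the bound $k\,EY_I$ and the induction hypothesis. If $b<1$, use the bound $(k\,EY_I^{1/b})^b$, where $Y_I^{1/b}\le e^{M/(1+\varepsilon)}$ is integrable by Lemma 1.

Each term of the sum is thus at most $CE\xi^{(1+\varepsilon)s_J}<\infty$. Equation (16) completes the proof. ∎

Now let $0<\lambda<\min(\alpha,\alpha_d)$. Partition the sphere into finitely many cells $\Sigma_j$ of diameter at most $\delta$, and choose $\theta_j\in\Sigma_j$. Take the vectors $\lambda\sigma(\Sigma_j)\theta_j$, together with the $2d$ vectors $\pm\lambda\delta e_l$ along the axes.

The function $h$ is $M$-Lipschitz, and $M\le\sum_{l,\pm}h(\pm e_l)$. Hence $e^{\lambda\bar w/2}\le Y_J$. Moreover $s_J=\lambda+O(\delta)$, and

$$
\Big|\sum_{j\in I}a_j\Big|\le\max_{|e|=1}\sum_{j\in J}(a_j\cdot e)_+\le\frac{\lambda}{\alpha_d}+O(\delta).
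$$

For small $\delta$, Lemma 5 gives $Ee^{\lambda\bar w/2}<\infty$. This is the upper bound in Eq. (12).

There are two lower bounds. First, the hull contains the segment $[0,Z]$, so $P(\bar w>r)\ge F(\alpha_dr/2)$. Second, suppose that the first particle has $k\ge e^{(1+2\varepsilon)r/2}$ children. In each direction $\theta$, Lemma 1(a) shows that $\max_ih_i(\theta)>(1+\varepsilon)r/2$ with probability tending to one. By Fubini's theorem, the measure of the exceptional directions tends to zero in probability. Hence $P(\bar w>r)\ge\frac12P(\xi\ge e^{(1+2\varepsilon)r/2})$ for large $r$. Letting $\varepsilon\to0$ proves Eq. (12).

### B. Area

Let $\Lambda_N$ be the supremum, over $N$ points of $\mathcal C$, of the length of the shortest connected set containing these points and the origin. Thus $\Lambda_0=0$. In the decomposition above, the marks can be joined to the origin with length at most $|x_v|+(N+1)W_v$, plus one term $\Lambda_{N-1}^{(i)}$ for each of at most $N$ distinct children. For $0<\lambda<1$, induction on $N$ gives

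$$
Ee^{\lambda\Lambda_N}\le\Big(E\sum_ve^{\lambda|x_v|}\Big)\,Ee^{(N+1)W}\,E\big(1+\xi\,Ee^{\lambda\Lambda_{N-1}}\big)^N<\infty .
$$

We use two geometric theorems:

- A planar convex body contains an $N$-gon covering at least the fraction $f_N=\frac N{2\pi}\sin\frac{2\pi}N$ of its area (Sas [17]).
- The convex hull of a compact connected planar set of length $\Lambda$ has area at most $\Lambda^2/(2\pi)$, with equality for a semicircle (Tilli [18]).

The area of the convex hull of $N$ points is a convex function of each point. So the vertices in the first theorem can be taken to be extreme points, which belong to $\mathcal C$. It follows that $2\pi f_N\mathcal A\le\Lambda_N^2$. Since $f_N\to1$, we obtain the upper bound in Eq. (13).

For the lower bound, take equally spaced points $0=y_0,\dots,y_N$ from one end to the other of a semicircle of length $r$. Put a disk of radius $\varepsilon r$ around each. A particle at distance $\rho\le2r$ from $y_j$ has a descendant that reaches the $j$th disk with probability at least $F(\rho)/C_\varepsilon\ge ce^{-\rho}/C_\varepsilon$. Indeed, the process is isotropic, and $C_\varepsilon$ rotated copies of the disk cover the circle of radius $\rho$ about the particle.

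By the strong Markov property, all the disks are visited with probability at least $(c/C_\varepsilon)^Ne^{-(1+N\varepsilon)r}$. On this event $\mathcal A\ge(1-\delta)r^2/(2\pi)$. Both $\delta$ and $N\varepsilon$ can be made arbitrarily small, by taking $N$ large and then $\varepsilon$ small. This proves Eq. (13).

## VII. Conclusion

Equation (9) gives the tail of the diameter of subcritical BBM, including its amplitude, in every dimension and under the sole condition $E[\xi\log\xi]<\infty$. The subcritical tail of Ref. [1] is the binary case on the line. Large families change the decay rate of the diameter when $\alpha<2$, and that of the planar perimeter when $\alpha<\pi$. On the line, Eq. (5) gives the full span law for every offspring distribution with $m\le1$.

Several questions remain. Theorem 3 determines exponential rates but not prefactors. We have not treated the critical amplitude for $d\ge2$, the dependence on time, or the diameter tail when $E[\xi\log\xi]=\infty$.

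## Appendix A: Critical prefactor

We prove Eq. (6). Put $y=\Phi(\rho)$ and let $V=\Phi^{-1}$. Then

$$
J_j=\int_y^{\Phi(1)}\frac{q_j(w)\,dw}{\sqrt{w-y}},\qquad q_0=2V',\quad q_1=(V^2)' .
$$

The functions $\psi'$ and $\psi''$ are monotone. The monotone density theorem [16] gives $v\psi'/\psi\to\alpha$ and $v\psi''/\psi'\to\alpha-1$ as $v\to0$, and Karamata's theorem gives $v\Phi'/\Phi\to\alpha+1$. By the inverse function rule,

$$
y^lV^{(l)}(y)/V(y)\to\nu(\nu-1)\cdots(\nu-l+1)\qquad(l\le3,\ y\to0).
$$

The same holds for $V^2$, with $2\nu$ in place of $\nu$.

Differentiating $J_j$ in $y$ replaces $q_j$ by its derivative, up to a boundary term that stays bounded as $y\to0$. If $q$ or $-q$ is regularly varying at $0$ with index $-b<-\frac12$, then Potter's bounds [16] give

$$
\int_y^{\Phi(1)}\frac{q(w)\,dw}{\sqrt{w-y}}\sim B(\tfrac12,b-\tfrac12)\,q(y)\sqrt y .
$$

This quantity diverges, so the boundary terms are negligible. Write $B_0=B(\frac12,\frac12-\nu)$ and $B_1=B(\frac12,\frac32-2\nu)$, and let a dot denote $d/dy$. Since $\frac13\le\nu<\frac12$, the formula applies to $q_0,q_0',q_0'',q_1'$ and $q_1''$. It gives

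$$
J_0\sim2\nu B_0\,\rho\,y^{-1/2},\qquad y\dot J_0/J_0\to\nu-\tfrac12,\qquad y\ddot J_0/\dot J_0\to\nu-\tfrac32,
$$

$$
\dot J_1\sim2\nu(2\nu-1)B_1\,\rho^2y^{-3/2},\qquad y\ddot J_1/\dot J_1\to2\nu-\tfrac32 .
$$

With $s=J_0$, Eq. (5) and its logarithmic derivative yield

$$
P(S>s)\sim\frac{2B_1}{B_0}\,\rho,\qquad \frac{s\,p(s)}{P(S>s)}\to\frac{2\nu}{1-2\nu}=\frac2{\alpha-1}.
$$

Finally, Eq. (3) gives $s\sim\frac{2\nu}{1-2\nu}\,u(s)\,\Phi(u(s))^{-1/2}$. The function $v\,\Phi(v)^{-1/2}$ is regularly varying with index $-(\alpha-1)/2$. Comparison with the equivalent for $J_0$ therefore gives $\rho/u(s)\to[(1-2\nu)B_0]^{2/(\alpha-1)}$. This proves Eqs. (6) and (7).

## Appendix B: Maximal displacement in the subcritical case

We prove Lemma 1. The function $\chi(v)=\psi(v)/v-1$ is nondecreasing, and $0\le\chi(v)\le\beta E[\xi\min(1,\xi v)]$. The assumption $E[\xi\log\xi]<\infty$ therefore gives

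$$
\int_0^1\chi(v)\,\frac{dv}v<\infty .\tag{B1}
$$

Convexity of $\psi$ gives $v^2\le\Phi(v)\le v\psi(v)$. Hence $v\le\sqrt{\Phi(v)}\le\psi(v)$ and $0\le1/v-\Phi(v)^{-1/2}\le\chi(v)/v$. By Eq. (3),

$$
\log\big(e^xu(x)\big)=-\int_{u(x)}^1\Big(\frac1v-\frac1{\sqrt{\Phi(v)}}\Big)dv ,
$$

and part (a) follows.

Let $R$ solve Eq. (14) in the ball of radius $r$, regarded as a function of the radius $x$. Then $F(r)=R(0)$. The radial function $\phi$ satisfies $\nabla^2\phi=\phi$, and $\tau=\phi'/\phi$ increases from $0$ to $1$. In particular $\phi(x)/\phi(y)\le Ce^{-(y-x)/2}$ for $0\le x\le y$. Define

$$
w(x)=u\Big(\log\frac{\phi(r)}{\phi(x)}\Big)\le\frac{\phi(x)}{\phi(r)} .
$$

Using $u'=-\sqrt{\Phi(u)}$ and $u''=\psi(u)$, we find

$$
\nabla^2w=\tau^2\psi(w)+(1-\tau^2)\sqrt{\Phi(w)}=\psi(w)-f,\qquad 0\le f\le(1-\tau^2)\,w\,\chi(w).
$$

So $w$ is a supersolution with $w(r)=1$. Hence $R\le w$, which proves part (b).

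Put $\delta=w-R\ge0$. Since $\psi'\ge1$, we have $\nabla^2\delta-\delta\ge-f$, that is,

$$
\big(x^{d-1}\phi^2\,(\delta/\phi)'\big)'\ge-x^{d-1}\phi f .
$$

Integrating twice, with $(\delta/\phi)'(0)=0$ and $\delta(r)=0$, gives

$$
\delta(0)\le\int_0^r\phi(x)f(x)\int_x^r\frac{(x/y)^{d-1}}{\phi(y)^2}\,dy\,dx\le C\int_0^r\frac{f(x)}{\phi(x)}\,dx .
$$

Insert the bounds on $f$ and $w$, and put $x=r-y$. This gives

$$
\phi(r)\,\delta(0)\le C\int_0^r\big(1-\tau(r-y)^2\big)\,\chi\big(\min(1,Ce^{-y/2})\big)\,dy .
$$

The first factor is at most $1$ and tends to $0$ for each fixed $y$. The second is integrable on $(0,\infty)$ by Eq. (B1). Thus $\delta(0)=o(1/\phi(r))$. By part (a), $w(0)=u(\log\phi(r))\sim c/\phi(r)$. Hence $F(r)\sim c/\phi(r)$, and Eq. (15) gives part (c).

## References

1. K. Ramola, S. N. Majumdar and G. Schehr, *Spatial extent of branching Brownian motion*, Phys. Rev. E **91**, 042131 (2015); arXiv:1501.07693.
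2. S. Sawyer and J. Fleischman, Proc. Natl. Acad. Sci. USA **76**, 872 (1979).
3. E. Dumonteil, S. N. Majumdar, A. Rosso and A. Zoia, Proc. Natl. Acad. Sci. USA **110**, 4239 (2013).
4. J. Avan, N. Grosjean and T. Huillet, arXiv:1402.5389.
5. S. P. Lalley and Y. Shao, Probab. Theory Relat. Fields **162**, 71 (2015).
6. E. Neuman and X. Zheng, arXiv:1509.08989.
7. H. Hou and S. Zhang, arXiv:2508.15156.
8. H. Hou and Y. Zhu, arXiv:2607.08187.
9. J.-F. Delmas, Electron. J. Probab. **8**, no. 17 (2003).
10. S. R. Jammalamadaka and S. Janson, Ann. Appl. Probab. **25**, 3571 (2015).
11. Y. Demichel, A. K. Fermin and P. Soulier, arXiv:1407.6312.
12. Y. Kovchegov and S. Sheffield, arXiv:math/0310256.
13. E. J. Gumbel, Ann. Math. Statist. **18**, 384 (1947).
14. W. Feller, Ann. Math. Statist. **22**, 427 (1951).
15. R. Arratia, L. Goldstein and L. Gordon, Ann. Probab. **17**, 9 (1989).
16. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).
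17. E. Sas, Compositio Math. **6**, 468 (1939).
18. P. Tilli, Trans. Amer. Math. Soc. **362**, 4497 (2010).
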